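\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Constructing finite frames by reading eigensteps in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic problem of frame design is to prescribe both the spectrum of the frame operator and the lengths of the frame vectors. Cahill, Fickus, Mixon, Poteet and Strawn found all of its solutions: one selects a chain of interlacing spectra, called eigensteps, and then computes the vectors from explicit formulas. In this paper, we give a short, self-contained proof of their characterization and of their algorithm, over the real and complex fields and with arbitrary multiplicities. The idea is to apply a classical determinant identity twice at each step, once to add a vector and once to remove it. This has two consequences. First, all that is needed about interlacing reduces to one parity observation, in which repeated eigenvalues require no separate treatment. Second, the matrix that updates the eigenbasis can be read off from the spectral theorem, so its orthogonality never has to be verified.
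\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\bbK$ be $\bbR$ or $\bbC$. We identify an $M$-dimensional Hilbert space over $\bbK$ with $\bbK^M$, and a sequence $F=\set{f_n}_{n=1}^N$ in that space with its \textit{synthesis operator}, the $M\times N$ matrix having $f_n$ as its $n$th column. The \textit{frame operator} of $F$ is $FF^*=\sum_{n=1}^N f_n^{}f_n^*$. When it is invertible, $F$ is called a \textit{frame}, and when it is a positive multiple of the identity, a \textit{tight frame}. Spectra are listed with multiplicity, from greatest to least. Unitary matrices have entries in $\bbK$, and so are orthogonal when $\bbK=\bbR$.

The spectrum of $FF^*$ governs how stably a vector can be recovered from its inner products with the $f_n$'s, while the lengths of the $f_n$'s weight these measurements. Given nonnegative nonincreasing sequences $\set{\lambda_m}_{m=1}^M$ and $\set{\mu_n}_{n=1}^N$, one therefore wants to find every $F$ such that
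\begin{equation}
\label{eq.problem}
FF^*\text{ has spectrum }\set{\lambda_m}_{m=1}^M,\qquad \norm{f_n}^2=\mu_n\quad\forall n=1,\dotsc,N.
\end{equation}
The Schur-Horn Theorem decides whether a solution exists~\cite{AntezanaMRS}. Cahill, Fickus, Mixon, Poteet and Strawn~\cite{CahillFMPS} constructed all solutions, and their method has since been applied to matrices with a given spectrum and diagonal~\cite{FickusMPS}, to frame completions~\cite{FickusMP} and to full spark frames~\cite{NeedhamS}.

That method tracks the partial sequences $F_n:=\set{f_{n'}}_{n'=1}^n$. With $F_0^{}F_0^*:=0$, their frame operators satisfy
\begin{equation}
\label{eq.update}
F_{n+1}^{}F_{n+1}^*=F_n^{}F_n^*+f_{n+1}^{}f_{n+1}^*,\qquad \Tr(F_n^{}F_n^*)=\sum_{n'=1}^n\norm{f_{n'}}^2.
\end{equation}
For real nonincreasing sequences, write $\set{\beta_m}_{m=1}^M\sqsubseteq\set{\gamma_m}_{m=1}^M$, and say that they \textit{interlace}, when $\beta_m\leq\gamma_m$ for all $m$ and $\gamma_{m+1}\leq\beta_m$ for all $m<M$.

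\begin{definition}[\cite{CahillFMPS}]
\label{def.eigensteps}
\textit{Eigensteps} for $\set{\lambda_m}_{m=1}^M$ and $\set{\mu_n}_{n=1}^N$ are nonincreasing sequences $\set{\lambda_{n;m}}_{m=1}^M$, one for each $n=0,\dotsc,N$, such that:
\begin{enumerate}
\item[(i)] $\lambda_{0;m}=0$ for all $m$;
\item[(ii)] $\lambda_{N;m}=\lambda_m$ for all $m$;
\item[(iii)] $\set{\lambda_{n;m}}_{m=1}^M\sqsubseteq\set{\lambda_{n+1;m}}_{m=1}^M$ for all $n<N$;
\item[(iv)] $\sum_{m=1}^M\lambda_{n;m}=\sum_{n'=1}^n\mu_{n'}$ for all $n$.
\end{enumerate}
\end{definition}

The main result of~\cite{CahillFMPS} comes in two forms. Theorem~2 of that paper characterizes the solutions of~\eqref{eq.problem} by eigensteps, and Theorem~7 turns this characterization into an explicit algorithm. (We refer throughout to the arXiv version.) The proofs study the quotient of two consecutive characteristic polynomials. The formula for this quotient, obtained there from Gram matrices and a singular value decomposition, is well known to follow in a line from the matrix determinant lemma; see~\cite{Golub,BatsonSS}, and see~\cite{FickusMPS} for the link between~\cite{BatsonSS} and eigensteps. Granting that shortcut, the simplest proof we know how to assemble from the literature still needs three separate arguments:
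\begin{enumerate}
\item[1.] A rank-one update makes the spectra interlace. This is shown by the min-max principle~\cite{HornJ}, or by locating roots with the Intermediate Value Theorem and then reinserting the common ones~\cite[Lemma~5]{CahillFMPS}.
\item[2.] Interlacing forces the residues of the quotient to have one sign. This is shown by examining multiplicities, or by checking that interlacing survives cancellation, and then counting negative factors; see~\cite[Lemma~5]{CahillFMPS} and~\cite{Fisk}.
\item[3.] A certain rescaled Cauchy matrix is orthogonal and diagonalizes the update. In~\cite{CahillFMPS}, this is checked by evaluating and differentiating a Lagrange interpolation identity. G\'erard and Pushnitski~\cite[Lemmas~2.1--2.3]{GerardP} and Fasino~\cite{Fasino} instead obtain orthogonality from the explicit inverse of a Cauchy matrix.
\end{enumerate}

In this paper, we apply the determinant identity to the removal of $f_{n+1}$ as well as to its addition. In Section~2, this lets a single parity observation replace the first two arguments, which yields the characterization (Theorem~\ref{thm.characterization}). In Section~3, it makes the verification in the third argument unnecessary, which yields the algorithm (Theorem~\ref{thm.algorithm}). Beyond elementary matrix algebra, we use only the spectral theorem and partial fractions.

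What we contribute is this route; the theorems and formulas are not ours. The expression for an updating vector in terms of two spectra is commonly attributed to L\"owner~\cite{Lowner}, and its history is surveyed in~\cite{DentonPTZ}. The updated eigenvectors appear in~\cite{BunchNS,GuE}. The counting function in Lemma~\ref{lem.parity} is the finite-dimensional case of Krein's spectral shift function~\cite{Krein}, and describing interlacing by such counts is a familiar device~\cite{ChudnovskyS}. The closest precedent for our two-sided viewpoint is the work on Hankel operators in~\cite{GerardP}, which follows G\'erard and Grellier~\cite{GerardG}. There, the updating vector is projected onto both families of eigenspaces and the projections are related by a Cauchy matrix (Theorem~1.3). Also, for strictly interlacing data, both the quotient and its reciprocal are expanded in partial fractions, with signs found by inspection on the real axis (Section~2.1). Our point is that this symmetry, together with parity, already proves the whole of the eigenstep construction.

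\section{The characterization of frames by eigensteps}

In this section, we prove the first form of the result.

\begin{theorem}[Theorem~2 of~\cite{CahillFMPS}]
\label{thm.characterization}
Let $\set{\lambda_m}_{m=1}^M$ and $\set{\mu_n}_{n=1}^N$ be nonnegative and nonincreasing. The solutions of~\eqref{eq.problem} in $\bbK^M$ are exactly the possible outputs of this procedure:
\begin{enumerate}
\item[A.] Select eigensteps $\set{\set{\lambda_{n;m}}_{m=1}^M}_{n=0}^N$, and put $p_n(x):=\prod_{m=1}^M(x-\lambda_{n;m})$.
\item[B.] Select $f_1$ with $\norm{f_1}^2=\mu_1$. Then, for $n=1,\dotsc,N-1$ in turn, select $f_{n+1}$ subject to
\begin{equation}
\label{eq.rule}
\norm{P_{n;\lambda}f_{n+1}}^2=-\lim_{x\to\lambda}(x-\lambda)\frac{p_{n+1}(x)}{p_n(x)}\qquad\forall\lambda\in\set{\lambda_{n;m}}_{m=1}^M,
\end{equation}
where $P_{n;\lambda}$ projects orthogonally onto the kernel of $\lambda\rmI-F_n^{}F_n^*$.
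\end{enumerate}
For any eigensteps, the limits in~\eqref{eq.rule} exist and are nonpositive, and Step~B can always be continued to its end. In every output, $F_n^{}F_n^*$ has spectrum $\set{\lambda_{n;m}}_{m=1}^M$ for each $n=1,\dotsc,N$.
\end{theorem}

We need two lemmas. The first is the classical determinant identity, recorded in both directions. Sums over $\lambda$ run over distinct eigenvalues, and the zeros and poles of a rational function are those that remain after cancellation.

\begin{lemma}
\label{lem.determinant}
Let $A$ be a self-adjoint matrix and let $f$ be a vector. Let $p$ and $q$ be the characteristic polynomials of $A$ and $A+ff^*$, and let $P_\lambda$ and $Q_\lambda$ be the orthogonal projections onto their respective eigenspaces. Then
\begin{align}
\label{eq.forward}
\frac{q(x)}{p(x)}&=1-\sum_\lambda\frac{\norm{P_\lambda f}^2}{x-\lambda},\\
\label{eq.backward}
\frac{p(x)}{q(x)}&=1+\sum_\lambda\frac{\norm{Q_\lambda f}^2}{x-\lambda}.
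\end{align}
\end{lemma}

\begin{proof}
For $x$ outside both spectra, put $g:=(x\rmI-A)^{-1}f=\sum_\lambda(x-\lambda)^{-1}P_\lambda f$. Then $x\rmI-A-ff^*=(x\rmI-A)(\rmI-gf^*)$. Since $gf^*$ has rank at most one, $\det(\rmI-gf^*)=1-\Tr(gf^*)=1-f^*g$, and so taking determinants gives~\eqref{eq.forward}. The same computation, starting from $A+ff^*$ and adding $-ff^*$, gives~\eqref{eq.backward}.
\end{proof}

The second lemma says that the signs visible in~\eqref{eq.forward} and~\eqref{eq.backward} are a restatement of interlacing.

\begin{lemma}
\label{lem.parity}
Let $\set{\beta_m}_{m=1}^M$ and $\set{\gamma_m}_{m=1}^M$ be real and nonincreasing, and put $\rho(x):=\prod_{m=1}^M(x-\gamma_m)/(x-\beta_m)$. Then $\set{\beta_m}_{m=1}^M\sqsubseteq\set{\gamma_m}_{m=1}^M$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] every pole of $\rho$ is simple, with negative residue;
\item[(b)] every pole of $1/\rho$ is simple, with positive residue.
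\end{enumerate}
\end{lemma}

\begin{proof}
For real $x$, let
\begin{equation*}
\xi(x):=\#\set{m:\gamma_m>x}-\#\set{m:\beta_m>x}.
\end{equation*}
The $m$th term of a nonincreasing sequence exceeds $x$ exactly when at least $m$ of its terms do. Hence $\xi\geq0$ everywhere if and only if $\beta_m\leq\gamma_m$ for all $m$, and $\xi\leq1$ everywhere if and only if $\gamma_{m+1}\leq\beta_m$ for all $m<M$. That is, interlacing means that $\xi$ stays in $\set{0,1}$.

Now let $x$ increase from $-\infty$. The function $\xi$ starts at $0$, rises by $k$ at a pole of $\rho$ of order $k$, and falls by $k$ at a zero of order $k$. Between these points it is constant, and $\rho$ has sign $(-1)^\xi$. Just to the left of a simple pole, a function has the sign opposite to that of its residue. Thus (a) says that $\xi$ rises only by single units and only from even values, while (b) says that $\xi$ falls only by single units and only from odd values. A walk that starts at $0$ obeys these two rules if and only if it stays in $\set{0,1}$.
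\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.characterization}]
($\Rightarrow$) Let $F$ solve~\eqref{eq.problem}, and let $\set{\lambda_{n;m}}_{m=1}^M$ be the spectrum of $F_n^{}F_n^*$. Conditions (i) and (ii) of Definition~\ref{def.eigensteps} are clear, and (iv) follows from~\eqref{eq.update}. For $0\leq n<N$, apply Lemma~\ref{lem.determinant} with $A=F_n^{}F_n^*$ and $f=f_{n+1}$. For $\rho=p_{n+1}/p_n$, identities~\eqref{eq.forward} and~\eqref{eq.backward} give (a) and (b) of Lemma~\ref{lem.parity}, respectively, and so (iii) holds. Taking residues in~\eqref{eq.forward} gives~\eqref{eq.rule}. Thus $F$ is a possible output.

($\Leftarrow$) Fix any eigensteps. Since $p_n$ and $p_{n+1}$ are monic of the same degree, Lemma~\ref{lem.parity}(a) shows that the partial fraction expansion of their quotient has the form
\begin{equation}
\label{eq.fractions}
\frac{p_{n+1}(x)}{p_n(x)}=1-\sum_\lambda\frac{a_{n;\lambda}}{x-\lambda},\qquad a_{n;\lambda}\geq0.
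\end{equation}
Here $\lambda$ runs over the distinct roots of $p_n$, with $a_{n;\lambda}=0$ at those which are not poles. The limit in~\eqref{eq.rule} therefore exists and equals $-a_{n;\lambda}\leq0$.

We show by induction that $F_n^{}F_n^*$ has characteristic polynomial $p_n$. Conditions (i), (iii) and (iv) force $\set{\lambda_{1;m}}_{m=1}^M$ to be $\set{\mu_1,0,\dotsc,0}$, which is the spectrum of $f_1^{}f_1^*$. Suppose the claim holds for some $n<N$. Then the $P_{n;\lambda}$'s project onto nonzero, mutually orthogonal subspaces, and so there exist vectors $f_{n+1}$ with $\norm{P_{n;\lambda}f_{n+1}}^2=a_{n;\lambda}$ for all $\lambda$, as~\eqref{eq.rule} requires. For any such vector, the right-hand sides of~\eqref{eq.forward} and~\eqref{eq.fractions} coincide, and so $F_{n+1}^{}F_{n+1}^*$ has characteristic polynomial $p_{n+1}$. This proves the claim. Conditions (ii) and (iv), together with the trace formula in~\eqref{eq.update}, now give~\eqref{eq.problem}.
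\end{proof}

\section{Computing the frame vectors and their eigenbases}

To use~\eqref{eq.rule}, one needs the eigenspaces of $F_n^{}F_n^*$. The second form of the result supplies them, by updating an eigenbasis along with the frame. We write $\delta_m$ for the $m$th standard basis vector and $\oplus$ for the block-diagonal sum of matrices. For $\calI\subseteq\set{1,\dotsc,M}$, let $\Pi_\calI$ be the permutation matrix that moves the entries of a vector indexed by $\calI$ to the top, preserving the order within $\calI$ and within its complement.

\begin{theorem}[Theorem~7 of~\cite{CahillFMPS}]
\label{thm.algorithm}
Let $\set{\lambda_m}_{m=1}^M$ and $\set{\mu_n}_{n=1}^N$ be nonnegative and nonincreasing. The solutions of~\eqref{eq.problem} in $\bbK^M$ are exactly the possible outputs of this algorithm:
\begin{enumerate}
\item[A.] Select eigensteps $\set{\set{\lambda_{n;m}}_{m=1}^M}_{n=0}^N$.
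\item[B.] Select an $M\times M$ unitary matrix $U_1$ and put $f_1:=\sqrt{\mu_1}\,U_1\delta_1$. Then, for $n=1,\dotsc,N-1$ in turn:
\begin{enumerate}
\item[B.1] Select a block-diagonal unitary matrix $V_n$ with one block for each distinct value in $\set{\lambda_{n;m}}_{m=1}^M$, occupying the indices at which that value occurs.
\item[B.2] For each value that occurs more often in $\set{\lambda_{n;m}}_{m=1}^M$ than in $\set{\lambda_{n+1;m}}_{m=1}^M$, place its first index in the former sequence into $\calI_n$. Define $\calJ_n$ likewise, with the two sequences exchanged. These sets have a common size $R_n$. List $\set{\lambda_{n;m}}_{m\in\calI_n}$ as $\beta_1>\dots>\beta_{R_n}$ and $\set{\lambda_{n+1;m}}_{m\in\calJ_n}$ as $\gamma_1>\dots>\gamma_{R_n}$.
\item[B.3] Define $v_n,w_n\in\bbR^{R_n}$ by
\begin{equation*}
v_n(r):=\left[-\frac{\prod_{s}(\beta_r-\gamma_s)}{\prod_{s\neq r}(\beta_r-\beta_s)}\right]^{\frac12},\qquad
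w_n(s):=\left[\frac{\prod_{r}(\gamma_s-\beta_r)}{\prod_{r\neq s}(\gamma_s-\gamma_r)}\right]^{\frac12}.
\end{equation*}
\item[B.4] Put $f_{n+1}:=U_nV_n\Pi_{\calI_n}^\rmT\begin{bmatrix}v_n\\0\end{bmatrix}$.
\item[B.5] Put $U_{n+1}:=U_nV_n\Pi_{\calI_n}^\rmT(W_n\oplus\rmI)\Pi_{\calJ_n}$, where $W_n$ is the $R_n\times R_n$ matrix given by
\begin{equation*}
W_n(r,s):=\frac{v_n(r)w_n(s)}{\gamma_s-\beta_r}.
\end{equation*}
\end{enumerate}
\end{enumerate}
For any eigensteps, all quantities in Step~B are well defined. In every output and for each $n=1,\dotsc,N$, the columns of $U_n$ are orthonormal eigenvectors of $F_n^{}F_n^*$ with respective eigenvalues $\set{\lambda_{n;m}}_{m=1}^M$.
\end{theorem}

The case $R_n=0$ is allowed: then $v_n$, $w_n$ and $W_n$ are empty, $f_{n+1}=0$ and $U_{n+1}=U_nV_n$. The proof rests on the fact that $v_n$ and $w_n$ list the nonzero coordinates of the same vector $f_{n+1}$, in an old eigenbasis and in a new one. We first illustrate this in a small case.

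\begin{example}
We build a tight frame for $\bbR^3$ with spectrum $\set{3,3,3}$ and squared lengths $\set{3,2,2,2}$ from the eigensteps
\begin{equation*}
\begin{array}{c|ccccc}
n&0&1&2&3&4\\\hline
\lambda_{n;3}&0&0&0&1&3\\
\lambda_{n;2}&0&0&2&3&3\\
\lambda_{n;1}&0&3&3&3&3
\end{array}
\end{equation*}
taking $U_1$ and every $V_n$ to be $\rmI$. We find that $f_1=\sqrt3\,\delta_1$, $f_2=\sqrt2\,\delta_2$ and $U_2=\rmI$. At $n=2$, we have $\calI_2=\set{2,3}$ and $\calJ_2=\set{1,3}$, and the two readings of this step are
\begin{equation*}
\frac{p_3(x)}{p_2(x)}=\frac{(x-3)(x-1)}{(x-2)x}=1-\frac{1/2}{x-2}-\frac{3/2}{x},\qquad
\frac{p_2(x)}{p_3(x)}=1+\frac{3/2}{x-3}+\frac{1/2}{x-1}.
\end{equation*}
The numerators of these partial fractions are the squared entries of $v_2=\frac1{\sqrt2}(1,\sqrt3)$ and $w_2=\frac1{\sqrt2}(\sqrt3,1)$. Steps~B.4 and~B.5 give
\begin{equation*}
f_3=\frac1{\sqrt2}\begin{bmatrix}0\\1\\\sqrt3\end{bmatrix},\qquad
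W_2=\frac12\begin{bmatrix}\sqrt3&-1\\1&\sqrt3\end{bmatrix},\qquad
U_3=\frac12\begin{bmatrix}0&2&0\\\sqrt3&0&-1\\1&0&\sqrt3\end{bmatrix},\qquad
U_3^*f_3^{}=\frac1{\sqrt2}\begin{bmatrix}\sqrt3\\0\\1\end{bmatrix},
\end{equation*}
and so the new coordinates of $f_3$ are indeed given by $w_2$. The last iteration yields $f_4=\sqrt2\,U_3\delta_3=\frac1{\sqrt2}(0,-1,\sqrt3)$, after which $FF^*=3\rmI$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm.algorithm}]
($\Leftarrow$) Fix any eigensteps, put $D_n:=\diag(\lambda_{n;1},\dotsc,\lambda_{n;M})$, and consider the $n$th iteration. By definition, the $\beta_r$'s are the poles of $p_{n+1}/p_n$ and the $\gamma_s$'s are its zeros, so $\beta_r\neq\gamma_s$. By Lemma~\ref{lem.parity}, all of them are simple. Deleting the terms indexed by $\calI_n$ and $\calJ_n$ from the two spectra therefore leaves the same nonincreasing list. Hence these two sets have the same size, and
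\begin{equation}
\label{eq.blocks}
\Pi_{\calI_n}^{}D_n^{}\Pi_{\calI_n}^\rmT=B\oplus C,\qquad
\Pi_{\calJ_n}^{}D_{n+1}^{}\Pi_{\calJ_n}^\rmT=\Gamma\oplus C,\qquad
\frac{p_{n+1}(x)}{p_n(x)}=\frac{\det(x\rmI-\Gamma)}{\det(x\rmI-B)},
\end{equation}
where $B$, $\Gamma$ and $C$ are the diagonal matrices formed from the $\beta_r$'s, the $\gamma_s$'s and the common list. The radicands in Step~B.3 are minus the residue of this quotient at $\beta_r$, and the residue of its reciprocal at $\gamma_s$. Both are positive by Lemma~\ref{lem.parity}, so Step~B is well defined. In the notation of~\eqref{eq.fractions},
\begin{equation}
\label{eq.residues}
a_{n;\beta_r}=[v_n(r)]^2\quad\forall r,\qquad a_{n;\lambda}=0\quad\text{for every other }\lambda.
\end{equation}

We now identify $W_n$. Apply Lemma~\ref{lem.determinant} with $A=B$ and $f=v_n$. By~\eqref{eq.residues}, the right-hand side of~\eqref{eq.forward} is that of~\eqref{eq.fractions}, and so by~\eqref{eq.blocks}, the real symmetric matrix $B+v_n^{}v_n^\rmT$ has the same characteristic polynomial as $\Gamma$. The spectral theorem then provides a real orthogonal matrix $Z$ with
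\begin{equation*}
(B+v_n^{}v_n^\rmT)Z=Z\Gamma.
\end{equation*}
Choose the signs of its columns so that $Z^\rmT v_n$ has nonnegative entries. Since the $\gamma_s$'s are distinct, \eqref{eq.backward} says that the square of the $s$th entry is the residue of $p_n/p_{n+1}$ at $\gamma_s$. That is, $Z^\rmT v_n=w_n$. The displayed equation thus becomes $Z\Gamma-BZ=v_n^{}w_n^\rmT$, whose $(r,s)$ entry reads $(\gamma_s-\beta_r)Z(r,s)=v_n(r)w_n(s)$. Therefore $Z=W_n$. In particular, $W_n$ is orthogonal and
\begin{equation}
\label{eq.diagonalization}
B+v_n^{}v_n^\rmT=W_n^{}\Gamma W_n^\rmT.
\end{equation}

It follows by induction that $U_n$ is unitary and $F_n^{}F_n^*=U_n^{}D_n^{}U_n^*$. Indeed, this holds at $n=1$ since $D_1=\diag(\mu_1,0,\dotsc,0)$. If it holds at $n$, then $X:=U_nV_n\Pi_{\calI_n}^\rmT$ and $U_{n+1}=X(W_n\oplus\rmI)\Pi_{\calJ_n}$ are unitary. Since $V_n$ commutes with $D_n$, we have $F_n^{}F_n^*=X(B\oplus C)X^*$ by~\eqref{eq.blocks}. Step~B.4, \eqref{eq.diagonalization} and~\eqref{eq.blocks} then give
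\begin{equation*}
F_{n+1}^{}F_{n+1}^*
=X\bigl[(B+v_n^{}v_n^\rmT)\oplus C\bigr]X^*
=X(W_n\oplus\rmI)(\Gamma\oplus C)(W_n\oplus\rmI)^\rmT X^*
=U_{n+1}^{}D_{n+1}^{}U_{n+1}^*.
\end{equation*}
As before, conditions (ii) and (iv) and the trace formula in~\eqref{eq.update} show that $F$ solves~\eqref{eq.problem}.

($\Rightarrow$) Let $F$ solve~\eqref{eq.problem}. By Theorem~\ref{thm.characterization}, it satisfies~\eqref{eq.rule} for some eigensteps, which we select in Step~A. Since $\norm{f_1}^2=\mu_1$, some unitary $U_1$ has $f_1=\sqrt{\mu_1}\,U_1\delta_1$. Suppose the algorithm has reproduced $F_n$ for some $n<N$, so that $F_n^{}F_n^*=U_n^{}D_n^{}U_n^*$ by the above. Split the two vectors
\begin{equation*}
y:=\Pi_{\calI_n}^\rmT\begin{bmatrix}v_n\\0\end{bmatrix},\qquad z:=U_n^*f_{n+1}^{}
\end{equation*}
into blocks as in Step~B.1. The block of $y$ belonging to the eigenvalue $\lambda$ has squared norm $a_{n;\lambda}$ by~\eqref{eq.residues}. The corresponding block of $z$ has squared norm $\norm{P_{n;\lambda}f_{n+1}}^2$, which is also $a_{n;\lambda}$ by~\eqref{eq.rule}. Over either field, a vector can be carried to any other of the same norm by a unitary matrix. Doing so in each block gives an admissible $V_n$ with $V_ny=z$, and with this choice Step~B.4 returns $U_nV_ny=f_{n+1}$.
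\end{proof}

\end{document}
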